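# Sharp Dirichlet eigenvalue asymptotics for matrix norm balls and the positive definite cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first Dirichlet eigenvalue of the unit ball of a unitarily invariant matrix norm has so far been known only up to constant factors. We determine it, together with the Cheeger constant, up to a factor $1+O(N^{-1/5})$. The result is uniform over all such norms on real, complex or quaternionic $M\times N$ matrices with $M\ge N$. For square matrices it is a closed formula in terms of the dual norm, giving $\pi^2N^3/12$ for the real operator norm. We deduce that the operator norm is asymptotically extremal for the reverse Faber–Krahn inequality in this class, with constant $\pi^3e^{3/2}/24$. We also show that a real symmetric $N\times N$ Brownian matrix stays positive definite up to time $\tau$ with probability of order $\tau^{-\theta_N}$, where $\theta_N=N^2/8+(1+o(1))N\log N/(2\pi^2)$.

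## 1. Introduction

Brownian motion entered random matrix theory with the work of Dyson [1]. A basic question about it is how long the matrix remains in a given region. For a bounded region $B$ the survival probability decays exponentially, at a rate fixed by the first Dirichlet eigenvalue $\lambda(B)$ of $-\Delta$. For a cone it decays as a power, whose exponent is called the persistence exponent.

The same eigenvalue matters in high-dimensional geometry. Naor [2] showed that upper bounds on $\lambda(B)$, for $B$ the unit ball of a norm, yield random partitions and Lipschitz extension theorems for that norm. He conjectured that the Faber–Krahn inequality can be reversed up to a constant after a linear change of variables. Unitarily invariant matrix norms were one of his test cases.

We label real, complex and quaternionic entries by the Dyson index $\beta=1,2,4$. For $\beta=2$ the singular values behave as free fermions, as in [3]. For $\beta=1,4$ they interact, and no exact solution is known in the presence of a hard wall. The previous results are the following.

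* **Unit balls.** Gunes and Naor [4] proved that $\lambda(B)$ is within constant factors of $N^3\|I\|^2$ for every unitarily invariant norm on $N\times N$ matrices. For the real operator norm, their trial function and the Faber–Krahn inequality give
$$e^{-1/2}-o(1)\le\lambda(B)/N^3\le1+o(1).$$
* **Reverse Faber–Krahn inequalities.** Colbrook and Stepaniants [5] recently proved Naor's conjecture for all convex bodies. The sharp constant is open, and among symmetric bodies the cube is expected to be extremal, see [6, 7].
* **The positive definite cone.** For $\beta=2$ the exponent is $N(N+1)/4$, as shown by Gautié, Le Doussal, Majumdar and Schehr [8]. We are not aware of any large-$N$ asymptotic formula for $\beta=1$.
* **The interacting gas.** Sen and Bhaduri [9] proposed a Thomas–Fermi approximation for trapped Calogero–Sutherland particles. Lundholm and Solovej [10] proved lower bounds of this type for $\beta\ge2$, with non-sharp constants.

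We prove three results.

1. An asymptotically exact formula for $\lambda(B)$ and for the Cheeger constant, valid for every unitarily invariant norm: eqs. (3.2) and (3.12).
2. The sharp large-$N$ reverse Faber–Krahn inequality for these norms: eq. (4.1).
3. The first two terms of the persistence exponent for $\beta=1$: eq. (5.1).

Our eigenvalue bounds are pointwise estimates in the tradition of Barta [11] and Cheeger [12]. The lower bound adapts to finite $N$ two facts from Voiculescu's free probability [13]: free Fisher information is a multiple of $\int\rho^3$, and it decreases under free convolution.

Section 2 fixes the notation and passes to singular values. The three results are proved in sections 3, 4 and 5, and section 6 lists what remains open. Two one-dimensional inequalities are proved in the appendices.

## 2. Matrix norms and radial Laplacians

### 2.1 Unitarily invariant norms

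Let $X$ be an $M\times N$ matrix with $\nu=M-N\ge0$ and singular values $s_1\ge\dots\ge s_N\ge0$. These matrices form a Euclidean space of dimension $D=\beta MN$, with squared length $\mathrm{Tr}\,X^\dagger X$.

A unitarily invariant norm has the form $\|X\|=\|s\|$, where the norm on $\mathbb R^N$ is invariant under permutations and sign changes. We use Ky Fan's dominance principle [14, Ch. IV]: for nonnegative decreasing vectors,
$$\sum_{i\le k}s_i\le\sum_{i\le k}s_i'\quad\text{for all }k\qquad\Longrightarrow\qquad\|s\|\le\|s'\|.\tag{2.1}$$

Let $B$ be the open unit ball. Its Cheeger constant is $h(B)=\inf|\partial A|/|A|$, taken over smooth domains $A$ with closure in $B$. Cheeger's inequality [12] states that $\lambda(B)\ge h(B)^2/4$.

Unless stated otherwise, $C$ and $c$ denote positive absolute constants that may change from line to line.

### 2.2 Reduction to singular values

On the chamber $\mathcal C=\{s_1>\dots>s_N>0\}$, Lebesgue measure induces a constant multiple of the Wishart–Laguerre Jacobian [15]
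$$J(s)=\prod_{i<j}(s_i^2-s_j^2)^\beta\prod_is_i^{a},\qquad a=2\kappa+\beta-1,\qquad\kappa=\frac{\beta\nu}2.\tag{2.2}$$
Let $\Psi$ depend only on the singular values, and put $v_i=\partial\Psi/\partial s_i$. Then $|\nabla\Psi|^2=\sum_iv_i^2$ and
$$\Delta\Psi=\sum_i\partial_iv_i+\beta\sum_{i<j}\left(\frac{v_i-v_j}{s_i-s_j}+\frac{v_i+v_j}{s_i+s_j}\right)+a\sum_i\frac{v_i}{s_i}.\tag{2.3}$$
For $u$ compactly supported in $\mathcal C$ and $\psi=u\sqrt J$, one has the Calogero form [16]
$$\int|\nabla u|^2J\,ds=\int\left(|\nabla\psi|^2+U\psi^2\right)ds,\tag{2.4}$$
where
$$U=g\sum_{i<j}\left(\frac1{(s_i-s_j)^2}+\frac1{(s_i+s_j)^2}\right)+\frac{a(a-2)}4\sum_i\frac1{s_i^2},\qquad g=\frac{\beta(\beta-2)}2.\tag{2.5}$$

We shall use logarithmic cutoffs on polyhedra $\Omega$. Let $d$ be the distance to $\partial\Omega$. Let $\chi_\epsilon$ equal $0$ for $d<\epsilon^2$, equal $1$ for $d>\epsilon$, and be linear in $\log d$ in between. If a weight $m\ge0$ is $O(d)$ on a bounded part of $\Omega$, then on that part
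$$\int|\nabla\chi_\epsilon|^2\,m\,ds=O(1/|\log\epsilon|)\longrightarrow0\qquad(\epsilon\to0).\tag{2.6}$$

## 3. New results for unit balls at arbitrary $M\ge N$ and $\beta=1,2,4$

For $s\in\mathcal C$, with $s_{N+1}=0$, define
$$\mathcal E(s)=\frac{\beta^2\pi^2}{12}\sum_{k=1}^N\frac1{(s_k-s_{k+1})^2}+\kappa^2\sum_{k=1}^N\frac1{s_k^2},\qquad\Lambda=\min_{s\in\mathcal C,\ \|s\|\le1}\mathcal E(s).\tag{3.1}$$
Our first main result is that, *for all $M\ge N$ and every unitarily invariant norm,*
$$\boxed{(1-CN^{-1/5})\,\Lambda\ \le\ \frac{h(B)^2}4\ \le\ \lambda(B)\ \le\ (1+CN^{-1/3})\,\Lambda.}\tag{3.2}$$

All terms scale in the same way, so in the proof we take $\|(1,\dots,1)\|=1$. Then $N^{-1}\sum_ks_k\le\|s\|\le s_1$.

Write $d_k=s_k-s_{k+1}$. If $\|s\|\le1$, then $\sum_kkd_k=\sum_ks_k\le N$. Hölder's inequality gives $\sum_kd_k^{-2}\ge N^{-2}(\sum_kk^{2/3})^3$, and therefore
$$\Lambda\ge cN^3.\tag{3.3}$$

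### 3.1 The lower bound

We construct a vector field of length at most one with large divergence on $B$. We may assume that $N$ is large. Put
$$t=N^{-1/5},\qquad\eta=t^2,\qquad\tilde\kappa=\max(\kappa-1,0).$$
Let $x_1,\dots,x_{2N}$ be the points $\pm s_i$, and set
$$\Psi=\frac\beta{16}\sum_{p,q=1}^{2N}\log\left((x_p-x_q)^2+4\eta^2\right)+\tilde\kappa\sum_{i=1}^N\log s_i.\tag{3.4}$$
The first sum is the logarithm of a positive symmetric polynomial in the $s_i^2$, so it is smooth in $X$. The second term is present only if $\kappa>1$. It is then singular only on the matrices of deficient rank, an algebraic set of codimension $2\kappa+\beta\ge3$.

Differentiation gives
$$v_i=\frac\beta2f(s_i)+\frac{\tilde\kappa}{s_i},\qquad f(x)=\sum_p\frac{x-x_p}{(x-x_p)^2+4\eta^2}.$$
The function $f$ is odd and $|f'|\le N/(2\eta^2)$. The same bound holds for the divided differences $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$. In particular it holds for $f(x)/x$.

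Now take into account that $f$ itself depends on $s$. The Jacobian matrix of $s\mapsto(f(s_i))_i$ has diagonal entries $O(N/\eta^2)$ and other entries $O(1/\eta^2)$. Its operator norm is therefore $O(N/\eta^2)$.

We insert $v$ into (2.3) and subtract $|v|^2$. The terms combine as follows.

* The part $\tilde\kappa/s_i$ cancels from the pair sum.
* The part $\beta f/2$ contributes $(\beta^2/8)\sum_{p,q}f[x_p,x_q]$ to the pair sum, apart from the $4N$ terms with $x_q=\pm x_p$.
* The coefficient of $\sum_if(s_i)/s_i$ is $\beta(a-2\tilde\kappa)/2$, which is bounded.
* The coefficient of $\sum_is_i^{-2}$ is $\tilde\kappa(a-1-\tilde\kappa)\ge\tilde\kappa^2$.

Consequently
$$\Delta\Psi-|\nabla\Psi|^2\ge\frac{\beta^2}8\Big(\sum_{p,q}f[x_p,x_q]-\sum_pf(x_p)^2\Big)+\tilde\kappa^2\sum_is_i^{-2}-\frac{CN^2}{\eta^2}.$$
Let $P_\eta(x)=\eta/(\pi(x^2+\eta^2))$ and $\rho(x)=\sum_pP_\eta(x-x_p)$. Appendix A shows that the bracket is at least $(\pi^2/3)\int_{\mathbb R}\rho^3$. Since $\rho$ is even,
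$$\Delta\Psi-|\nabla\Psi|^2\ge\frac{\beta^2\pi^2}{12}\int_0^\infty\rho^3\,dx+\tilde\kappa^2\sum_is_i^{-2}-CtN^3.\tag{3.5}$$

We next compare the right side with $\Lambda$ when $\|s\|\le1$. The kernel $P_\eta$ has mass at most $t$ outside $[-t,t]$. Restrict it to this interval, normalise it to mass one, and let $\hat\rho$ be the corresponding sum over the $x_p$. Then $\hat\rho$ is even, has mass $2N$, and satisfies $\rho\ge(1-t)\hat\rho$.

For $1\le k\le N$ let $y_k$ be the smallest number with $\int_{y_k}^\infty\hat\rho\le k-1$, and put $y_{N+1}=0$. The mass to the right of $s_k-t$ is at least $k$, and the mass to the right of $s_k+t$ is at most $k-1$. Hence $|y_k-s_k|\le t$. Each interval $(y_{k+1},y_k)$ carries mass one, so Hölder's inequality gives
$$\int_0^\infty\hat\rho^3\,dx\ge\sum_{k=1}^N(y_k-y_{k+1})^{-2}.$$
Put $\sigma_k=y_k+t$ for $k\le N$. The gaps of $\sigma$ are at least those of $y$, and
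$$\max(s_k,t)\le\sigma_k\le s_k+2t.$$
Thus $\|\sigma\|\le1+2t$, which implies $\mathcal E(\sigma)\ge(1+2t)^{-2}\Lambda$. Also $\kappa^2-\tilde\kappa^2\le2\kappa\le t\kappa^2+1/t$. From (3.5) and (3.3) we obtain
$$\Delta\Psi-|\nabla\Psi|^2\ge(1-t)^4\mathcal E(\sigma)-Nt^{-3}-CtN^3\ge(1-Ct)\Lambda.\tag{3.6}$$

Finally let $Q=1+|\nabla\Psi|^2$ and $Z=\nabla\Psi/\sqrt Q$, so that $|Z|\le1$. The part of the matrix $(\partial_jv_i)$ coming from $\tilde\kappa/s_i$ is negative semidefinite. Hence $\sum_{i,j}v_iv_j\partial_jv_i\le CN\eta^{-2}|v|^2$, and
$$\operatorname{div}Z=\frac{\Delta\Psi}{Q^{1/2}}-\frac{\sum_{i,j}v_iv_j\partial_jv_i}{Q^{3/2}}\ge\frac{Q+(1-Ct)\Lambda}{Q^{1/2}}\ge2\sqrt{(1-Ct)\Lambda}.\tag{3.7}$$
By continuity this holds at every point of $B$ where $\Psi$ is smooth.

The singular set has codimension at least three, so it can be removed by cutoffs whose gradients tend to zero in $L^1$. As $Z$ is bounded, the divergence theorem gives $|\partial A|\ge2\sqrt{(1-Ct)\Lambda}\,|A|$ for every admissible $A$. This proves the first inequality in (3.2).

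### 3.2 The upper bound

Now put $t=N^{-1/3}$, and let $\sigma$ be a minimiser in (3.1). For $j\ge1$ let $n_j$ be the number of $\sigma_k$ in $((j-1)t,jt]$. Let $\Omega\subset\mathcal C$ be the polytope on which exactly $n_j$ coordinates lie in $I_j=(jt,(j+1)t)$, for every $j$. On $\Omega$ we have
$$\max(\sigma_k,t)<s_k<\sigma_k+2t.$$
The corresponding matrices therefore lie in $(1+2t)B$.

In each interval we place a Sutherland ground state. For angles $\pi>\varphi_1>\dots>\varphi_n>0$ and $b\ge1$, let
$$\psi_{n,b}=\prod_{i<l}|\cos\varphi_i-\cos\varphi_l|^{\beta/2}\prod_i\sin^b\varphi_i.$$
The ground state identity for the root system $C_n$ [16] reads
$$-\frac{\Delta_\varphi\psi_{n,b}}{\psi_{n,b}}=\sum_{k=0}^{n-1}\Big(b+\frac{\beta k}2\Big)^2-\sum_i\frac{b(b-1)}{\sin^2\varphi_i}-\frac g4\sum_{i<l}\sum_\pm\frac1{\sin^2\frac{\varphi_i\pm\varphi_l}2}.\tag{3.8}$$
For $s_i\in I_j$ put $\varphi_i=\pi(s_i-jt)/t$. Let $\psi=\prod_j\psi_{n_j,b_j}$, where the exponents $b_j$ will be chosen below.

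We estimate the pair terms of $\psi^{-1}(-\Delta_s+U)\psi$, where $\Delta_s$ is the Laplacian of $\mathbb R^N$.

Suppose first that $s_i$ and $s_l$ lie in the same interval. The singularities at $s_i=s_l$ in (2.5) and (3.8) cancel, leaving $O(t^{-2})$. Moreover $s_i+s_l\ge t$, and $\sin\frac{\varphi_i+\varphi_l}2\ge\frac12\sin\varphi_i$ by concavity of the sine.

Suppose next that $s_i\in I_j$ and $s_l\in I_{j'}$ with $j\ne j'$. Then
$$|s_i\pm s_l|\ge|j-j'|\operatorname{dist}(s_i,\partial I_j)\ge|j-j'|\,\frac t\pi\sin\varphi_i.$$

In both cases the pair contributes at most
$$\frac{C}{(1+|j-j'|)^2\,t^2\sin^2\varphi_i},$$
and we may choose which member of the pair is called $i$. We choose the one in the more populated interval, breaking ties arbitrarily. The total charged to a particle in $I_j$ is then at most $C_1n_j(\pi/t)^2/\sin^2\varphi_i$, with $C_1$ absolute.

Take $b_j=1+\sqrt{C_1n_j}$. The second sum in (3.8) now absorbs all pair terms. We also have
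$$\sum_{k<n_j}\Big(b_j+\frac{\beta k}2\Big)^2\le\frac{\beta^2}{12}(n_j-1)_+^3+Cn_j^{5/2},\qquad\frac{a(a-2)}4\le(1+t)\kappa^2+\frac2t.$$
Thus, on $\Omega$,
$$\frac{(-\Delta_s+U)\psi}\psi\le\frac{\beta^2\pi^2}{12t^2}\sum_j(n_j-1)_+^3+(1+t)\kappa^2\sum_k\sigma_k^{-2}+\frac C{t^2}\sum_jn_j^{5/2}+\frac{2N}{t^3}.\tag{3.9}$$

The $n_j-1$ gaps of $\sigma$ within one interval have total length at most $t$. The sum of their inverse squares is therefore at least $(n_j-1)^3/t^2$. It follows that the first two terms in (3.9) total at most $(1+t)\Lambda$. It also follows that $\sum_jn_j^3\le Ct^2\Lambda+N\le Ct^2\Lambda$. By Hölder's inequality and (3.3),
$$t^{-2}\sum_jn_j^{5/2}\le Ct^{-2}(t^2\Lambda)^{3/4}N^{1/4}\le C(Nt)^{-1/2}\Lambda=Ct\Lambda.$$
The last term of (3.9) equals $2N^2\le Ct\Lambda$. Altogether
$$(-\Delta_s+U)\psi\le(1+Ct)\Lambda\,\psi\quad\text{on }\Omega.\tag{3.10}$$

Use $u=\chi_\epsilon\psi/\sqrt J$ as a test function. By (2.4), (3.10) and integration by parts,
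$$\int|\nabla u|^2J\le(1+Ct)\Lambda\int u^2J+\int|\nabla\chi_\epsilon|^2\psi^2.\tag{3.11}$$
Since $\beta\ge1$ and $b_j\ge1$, the function $\psi^2$ vanishes at least linearly on every facet of $\Omega$. The last integral therefore tends to zero by (2.6). We conclude that $\lambda((1+2t)B)\le(1+Ct)\Lambda$, which completes the proof of (3.2).

### 3.3 Closed formula for square matrices

Let $M=N$, and let $\|\cdot\|_*$ be the dual norm. Then
$$\boxed{\Lambda=\frac{\beta^2\pi^2}{12}\ \max_{\substack{w_1\ge\dots\ge w_N\ge0\\ \|w\|_*\le1}}\ \Big(\sum_{k=1}^N(w_1+\dots+w_k)^{2/3}\Big)^3.}\tag{3.12}$$

To see this, write $W_k=w_1+\dots+w_k$. Summation by parts gives $\|s\|=\max_w\sum_kW_kd_k$, with $w$ ranging over the compact convex set in (3.12). By homogeneity, $12\Lambda/(\beta^2\pi^2)$ is the square of the infimum of $\|s\|$ over the convex set $\{d_k>0,\ \sum_kd_k^{-2}\le1\}$. The minimax theorem allows us to exchange infimum and maximum. For fixed $w$ the infimum equals $(\sum_kW_k^{2/3})^{3/2}$, by Hölder's inequality, with equality at $d_k\propto W_k^{-1/3}$. This proves (3.12).

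### 3.4 Examples and a check

For the Ky Fan norm $s_1+\dots+s_r$, the maximum in (3.12) is attained at $W_k=\min(k,r)$. Uniformly in $1\le r\le N$ we get
$$\lambda(B)\sim\frac{\beta^2\pi^2}{12}\,r^2N^3\Big(1-\frac{2r}{5N}\Big)^3.\tag{3.13}$$
The operator norm $r=1$ gives $\beta^2\pi^2N^3/12$, and the trace norm $r=N$ gives $9\beta^2\pi^2N^5/500$.

After normalisation at the identity, every unitarily invariant norm lies between these two. The estimate of [4] for real matrices thus takes the optimal form
$$\frac{9\pi^2}{500}-o(1)\le\frac{\lambda(B)}{N^3\|I\|^2}\le\frac{\pi^2}{12}+o(1).\tag{3.14}$$

As a check, take the complex operator norm. Here $g=0$, and $\lambda(B)$ is the sum of the squares of the first $N$ positive zeros of the Bessel function $J_0$. This sum is asymptotic to $\pi^2N^3/3$, in agreement with (3.13).

## 4. The sharp reverse Faber–Krahn inequality at large $N$

Let $M=N$, so that $D=\beta N^2$. Our second main result is that *every unitarily invariant norm satisfies*
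$$\boxed{\lambda(B)\,|B|^{2/D}\le\Big(\frac{\pi^3e^{3/2}}{24}+CN^{-1/3}\Big)D,}\tag{4.1}$$
*with asymptotic equality for the operator norm.*

The constant is approximately $5.79$, whereas the cube has constant $\pi^2$. For large $N$, the conjectured bound by the cube therefore holds throughout this class.

Put $\omega_i=(N-i+1)/N$, and in this section normalise the norm by $\|\omega\|=1$. Hölder's inequality gives
$$\Big(\sum_kW_k^{2/3}\Big)^3\le N\Big(\sum_kW_k\Big)^2=N^3\Big(\sum_iw_i\omega_i\Big)^2\le N^3.$$
By (3.2) and (3.12),
$$\lambda(B)\le(1+CN^{-1/3})\,\beta^2\pi^2N^3/12.\tag{4.2}$$

It remains to bound the volume. Let $s\in\mathcal C$ with $\|s\|<1$. By (2.1) there is an index $k$ such that
$$\sum_{i\le k}s_i<\sum_{i\le k}\omega_i.\tag{4.3}$$
In particular $s_k<1$ and $s_1<N$.

Let $K_i=s_i+N^{-2}[N-i,N-i+1]$. Let $\mu$ be the even probability measure that spreads mass $1/(2N)$ uniformly on each of the intervals $\pm K_i$. Write
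$$\mathcal I[\mu]=\iint\log|x-y|\,d\mu(x)\,d\mu(y).$$
For $x\in K_i$, $y\in K_j$ and $i<j$ we have $x^2-y^2\ge s_i^2-s_j^2$. For $x,y$ in the same interval, the mean of $\log|x-y|$ is $-2\log N-3/2$, and $x+y\ge|x-y|$. Hence
$$\sum_{i<j}\log(s_i^2-s_j^2)\le N^2\,\mathcal I[\mu]+N(2\log N+3/2).\tag{4.4}$$

Put $L=1+2/N$ and $y=s_k+1/N$, so that $0<y<L$. We have $K_i\subset[s_i,s_i+1/N]$ and $\omega_i+1/N=L-i/N$. Therefore (4.3) gives
$$\int(|x|-y)_+\,d\mu\le\frac1N\sum_{i\le k}(s_i-s_k)\le\frac1N\sum_{i\le k}\Big(L-\frac iN-y\Big)\le\frac{(L-y)^2}2.$$
Apply inequality (B.1) of Appendix B to the image of $\mu$ under $x\mapsto x/L$, with $t=y/L$. It yields
$$\mathcal I[\mu]\le\log L-\log2+(L-1)\le-\log2+4/N.$$
Together with (4.4) and $s_1<N$, this gives, for $N\ge2$,
$$\int_{\mathcal C\cap\{\|s\|<1\}}J(s)\,ds\le2^{-\beta N^2}e^{CN\log N}.\tag{4.5}$$

For the operator norm ball $B_\infty$, the integral in (4.5) is a Selberg integral [15]. By Stirling's formula it equals $2^{-\beta N^2}e^{O(N\log N)}$. Hence $|B|\le e^{CN\log N}|B_\infty|$.

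The volume of $B_\infty$ is known exactly (see [17]):
$$|B_\infty|=\pi^{D/2}\prod_{j=0}^{N-1}\frac{\Gamma(1+\beta j/2)}{\Gamma(1+\beta(N+j)/2)},\qquad|B_\infty|^{2/D}=\frac{\pi e^{3/2}}{2\beta N}\Big(1+O\Big(\frac{\log N}N\Big)\Big).$$
Combining this with (4.2) proves (4.1). Asymptotic equality for $B_\infty$ follows from (3.13).

## 5. The persistence exponent of the positive definite cone for $\beta=1$

Consider Brownian motion on real symmetric $N\times N$ matrices $A$, with squared length $\mathrm{Tr}A^2$, started at a positive definite matrix. Its eigenvalues perform Dyson Brownian motion with $\beta=1$.

For a convex cone, the probability of survival up to time $\tau$ is asymptotic to a constant times $\tau^{-p/2}$. Here $p$ is the degree of the positive homogeneous harmonic function that vanishes on the boundary [18]. Write $\theta_N=p/2$ for the positive definite cone. Our third main result is
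$$\boxed{\theta_N=\frac{N(N+3)}8+\frac{e_N}2,\qquad e_N\ge0,\qquad e_N=\Big(\frac1{\pi^2}+o(1)\Big)N\log N.}\tag{5.1}$$
The logarithmic term has no counterpart for $\beta=2$.

### 5.1 Mapping to a real Wishart–Laguerre ensemble

Multiplying the harmonic function by $e^{-\mathrm{Tr}A^2/4}$ gives the Dirichlet ground state of $-\Delta+\mathrm{Tr}A^2/4$ on the cone. Its energy is $2\theta_N+N(N+1)/4$. The ground state is unique, and so it depends only on the eigenvalues $s\in\mathcal C$.

The Jacobian is now $\prod_{i<j}(s_i-s_j)$. By (2.6), test functions supported in the open chamber suffice. Absorbing the square root of the Jacobian as in (2.4), we find that $2\theta_N+N(N+1)/4$ is the infimum of the Rayleigh quotient of
$$-\Delta_s+\frac{|s|^2}4-\frac12\sum_{i<j}\frac1{(s_i-s_j)^2}\tag{5.2}$$
on $C_c^\infty(\mathcal C)$.

Compare this with (2.5) for $\beta=1$ and $\nu=2$, where $g=-1/2$ and $a=2$. The operator (5.2) equals $-\Delta_s+|s|^2/4+U+\Phi$, with
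$$\Phi=\frac12\sum_{i<j}\frac1{(s_i+s_j)^2}.$$
Without $\Phi$, it is the harmonic oscillator on real $(N+2)\times N$ matrices, whose ground state energy is $N(N+2)/2$.

Substituting $\psi=F\sqrt J\,e^{-|s|^2/4}$ gives the first identity in (5.1), with
$$e_N=\inf\left\{\mathbb E\left[|\nabla F|^2+\Phi F^2\right]:\ F\in C_c^\infty(\mathcal C),\ \mathbb EF^2=1\right\}.\tag{5.3}$$
Here $\mathbb E$ averages over the singular values of an $(N+2)\times N$ matrix $X$ with independent standard real Gaussian entries.

Clearly $e_N\ge0$. Approximating $F=1$ by the cutoffs (2.6) and a cutoff at infinity shows that $e_N\le\mathbb E\Phi$.

### 5.2 Inverse moments at the hard edge

Let $r_1\le\dots\le r_N$ be the singular values in increasing order. Write
$$\Phi=N\sum_{l=1}^N\frac{Y_l}l,\qquad Y_l=\frac l{2N}\sum_{k<l}\frac1{(r_k+r_l)^2}\le\frac{l^2}{2Nr_l^2}.\tag{5.4}$$
Delete $n=\lfloor l/2\rfloor$ columns of $X$, and let $\mathcal W'$ be the Gram matrix of the remaining columns. By interlacing, at least $l-n$ eigenvalues of $\mathcal W'$ are at most $r_l^2$. Thus
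$$(l-n)\,r_l^{-2}\le\mathrm{Tr}\,\mathcal W'^{-1}.$$
Each diagonal entry of $\mathcal W'^{-1}$ is the reciprocal of a $\chi^2$ variable with $n+3$ degrees of freedom. Its $L^{4/3}$ norm is at most $C/(n+1)$. It follows that
$$\|Y_l\|_{L^{4/3}}\le C\quad(1\le l\le N),\qquad e_N\le\mathbb E\Phi\le CN\log N.\tag{5.5}$$

### 5.3 Small singular values in states of low energy

For each $N$, let $F$ be either the constant $1$ or a function admissible in (5.3) with $\mathbb E|\nabla F|^2\le CN\log N$. Write $\langle\,\cdot\,\rangle=\mathbb E[F^2\,\cdot\,]$. Let $l=l_N$ be any sequence with
$$(\log N)^2\le l\le N/\log N.\tag{5.6}$$
We claim that
$$Y_l\longrightarrow1/\pi^2\quad\text{in probability under }\langle\,\cdot\,\rangle.\tag{5.7}$$

The proof uses the loop equation for the resolvent. Fix $\zeta>0$; the $o(1)$ terms below may depend on it. Set
$$z=\frac{\zeta l^2}N,\qquad S=\sum_i\frac1{s_i^2+z},\qquad S_2=\sum_i\frac1{(s_i^2+z)^2},\qquad m=S\sqrt{\frac zN}.$$
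Let $V$ be the gradient of $\frac12\log\det(X^TX+z)$, so that $v_i=s_i/(s_i^2+z)$. Equation (2.3) with $\beta=1$ and $a=2$ gives
$$\operatorname{div}V-X\cdot V=zS^2+(z+1)S+zS_2-N.$$
Since $zS_2\le S$, and $(z+2)/\sqrt{zN}\to0$ by (5.6), this becomes
$$N^{-1}(\operatorname{div}V-X\cdot V)=m^2-1+o(1)\,m,\tag{5.8}$$
uniformly in $X$. We also have $|V|^2\le S$ and $|V\cdot\nabla m|\le2m/z$.

Put $\chi=\min(1,m-1)$, so that $|\chi|\le1$. Gaussian integration by parts reads
$$\langle\chi\,(\operatorname{div}V-X\cdot V)\rangle=-2\,\mathbb E[\chi F\,V\cdot\nabla F]-\langle V\cdot\nabla\chi\rangle.$$
By the Cauchy–Schwarz inequality, the absolute value of the right side, divided by $N$, is at most
$$C\Big(\frac{\langle m\rangle\log N}{\sqrt\zeta\,l}\Big)^{1/2}+\frac{2\langle m\rangle}{\zeta l^2}=o(1)\,\langle m+1\rangle.$$
Together with (5.8), this gives
$$\langle\chi\,(m^2-1)\rangle\le o(1)\,\langle m+1\rangle.$$
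Now $\chi\,(m^2-1)=(m+1)\min(|m-1|,|m-1|^2)$, and hence $m+1\le3+\chi\,(m^2-1)$. Therefore $\langle\chi\,(m^2-1)\rangle\to0$, and $m\to1$ in probability.

Put $x_k=\sqrt N\,r_k/l$. We have shown that, for every $\zeta>0$,
$$\frac1l\sum_k\frac1{x_k^2+\zeta}=\frac m{\sqrt\zeta}\longrightarrow\frac1{\sqrt\zeta}=\frac2\pi\int_0^\infty\frac{dx}{x^2+\zeta}$$
in probability. By the continuity theorem for Stieltjes transforms, the measure $l^{-1}\sum_k\delta_{x_k}$ converges vaguely, in probability, to $(2/\pi)\,dx$ on $[0,\infty)$.

Thus $x_{\lceil\alpha l\rceil}\to\pi\alpha/2$ for each $0<\alpha\le1$. Since $x_k$ is monotone in $k$,
$$Y_l=\frac1{2l}\sum_{k<l}\frac1{(x_k+x_l)^2}\longrightarrow\frac2{\pi^2}\int_0^1\frac{d\alpha}{(1+\alpha)^2}=\frac1{\pi^2}.$$
This proves (5.7). The sequence $l_N$ was arbitrary, so the convergence is uniform over the window (5.6).

### 5.4 The logarithmic term

The sum of $1/l$ over the window (5.6) is $\log N+O(\log\log N)$. The sum over the remaining $l\le N$ is $O(\log\log N)$.

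For the upper bound take $F=1$. By (5.5) the $Y_l$ are uniformly integrable, so $\mathbb EY_l\to1/\pi^2$ uniformly in the window. Outside it, $\mathbb EY_l\le C$. Equation (5.4) then gives
$$e_N\le\mathbb E\Phi=(\pi^{-2}+o(1))N\log N.$$

For the lower bound take $F$ within $1$ of the infimum (5.3). Since $\Phi\ge0$, (5.5) shows that section 5.3 applies to this $F$. As $Y_l\ge0$, (5.7) implies $\langle Y_l\rangle\ge\pi^{-2}-o(1)$ uniformly in the window. Hence
$$e_N+1\ge\langle\Phi\rangle\ge(\pi^{-2}-o(1))N\log N.$$
This completes the proof of (5.1).

## 6. Conclusions

We have determined the first Dirichlet eigenvalue and the Cheeger constant of every unitarily invariant unit ball to leading order, and found that Cheeger's inequality is asymptotically an equality for all of them. The formula identifies the operator norm as an extremal case of the reverse Faber–Krahn inequality in this class. For the real positive definite cone, an exact comparison with the Wishart–Laguerre ensemble at $\nu=2$ gave two terms of the persistence exponent. The second term comes from the small singular values of that ensemble.

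Some questions remain. We do not claim that the error exponents in (3.2) are optimal, and section 5 suggests looking for a logarithmic second term for the real operator norm as well. The term of order $N$ in $\theta_N$ and the quaternionic analogue of (5.1) are not determined here. Nor do we settle the extremality of the cube among general symmetric convex bodies.

## Appendix A. A cubic inequality for point configurations

Let $x_p$ be finitely many real points, let $\eta>0$, and put $G(z)=\sum_p(z-x_p)^{-1}$. Write
$$G(x+i\eta)=H(x)-i\pi\rho(x),\qquad f(x)=\operatorname{Re}G(x+2i\eta).$$
Then $\rho$ and $f$ are the functions of section 3.1. Moreover $f=P_\eta*H$ and $H(x)=\mathrm{p.v.}\int\rho(y)\,dy/(x-y)$. We prove that
$$\sum_{p,q}f[x_p,x_q]-\sum_pf(x_p)^2\ge\frac{\pi^2}3\int_{\mathbb R}\rho^3\,dx.\tag{A.1}$$

Fix an index $r$ and let $\phi(x)=(x-x_r+i\eta)^{-1}$. This function is bounded and analytic in the upper half plane, so $\int\phi\rho=\sum_p\phi(x_p+i\eta)$. Also $\phi[x,y]=-\phi(x)\phi(y)$. Hence
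$$\iint\phi[x,y]\,\rho(x)\rho(y)\,dx\,dy=\sum_{p,q}\phi[x_p+i\eta,x_q+i\eta].$$
Summing over $r$ and taking real parts, we find
$$\sum_{p,q}f[x_p,x_q]=\iint H[x,y]\,\rho(x)\rho(y)\,dx\,dy=2\int H^2\rho\,dx.$$
Jensen's inequality gives $f^2\le P_\eta*H^2$, and thus $\sum_pf(x_p)^2\le\int H^2\rho$. The left side of (A.1) is therefore at least $\int H^2\rho$.

Closing the contour in the upper half plane shows that $\int G(x+i\eta)^3dx=0$. The imaginary part of this identity is $\int H^2\rho=(\pi^2/3)\int\rho^3$, which proves (A.1).

## Appendix B. A bound on the logarithmic energy

Let $\mu$ be a compactly supported probability measure on $\mathbb R$ with bounded density, and let $0<t<1$. We prove that
$$\mathcal I[\mu]\le-\log2+\frac2{1-t}\int(|x|-t)_+\,d\mu-(1-t).\tag{B.1}$$

We compare $\mu$ with a superposition of arcsine laws, a device due to Buyarov and Rakhmanov [19]. Put
$$\gamma=\pi/2,\qquad b=\gamma(1-t),\qquad R(r)=\sqrt{t^2+b^2r^2}.$$
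Let $\mu_0$ be the average over $0\le r\le1$ of the arcsine laws on $[-R(r),R(r)]$, and let $u(x)=\int\log|x-y|\,d\mu_0(y)$.

The logarithmic potential of the arcsine law on $[-R,R]$ equals $\log(R/2)$ on that interval. For $x>R$ its derivative is $(x^2-R^2)^{-1/2}$. Hence $u$ is even and constant on $[-t,t]$, while for $x>t$
$$u'(x)=\int_{\{r\in[0,1]:\,R(r)<x\}}\frac{dr}{\sqrt{x^2-t^2-b^2r^2}}\le\frac\pi{2b}=\frac1{1-t}.$$
Furthermore
$$u(0)=\int_0^1\log\frac{R(r)}2\,dr,\qquad\mathcal I[\mu_0]=\int_0^12r\log\frac{R(r)}2\,dr.$$
The form $\mathcal I$ is nonpositive on compactly supported signed measures of mass zero and finite energy [20, Lemma I.1.8]. Therefore
$$\mathcal I[\mu]\le2\int u\,d\mu-\mathcal I[\mu_0]\le-\log2+\int_0^1(1-r)\log R(r)^2\,dr+\frac2{1-t}\int(|x|-t)_+\,d\mu.$$

It remains to show that the integral over $r$ is at most $-(1-t)$. Put $\xi=b/t$, so that $t=\gamma/(\gamma+\xi)$. The required inequality is $A(\xi)\ge0$, where
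$$A(\xi)=\log\Big(1+\frac\xi\gamma\Big)-\frac\xi{\xi+\gamma}-\int_0^1(1-r)\log(1+\xi^2r^2)\,dr.$$
We have $A(0)=0$ and $A(\infty)=\frac12-\log\frac\pi2>0$. Define
$$q(\xi)=\xi^3A'(\xi)=\frac{\xi^4}{(\xi+\gamma)^2}-2\int_0^\xi\frac{(\xi-y)\,y^2}{1+y^2}\,dy.$$
Then $q(0)=q'(0)=0$ and $q'(\infty)=\pi-2\gamma=0$. Differentiating twice gives
$$q''(\xi)=\frac{2\xi^2\left[\xi^2-4\gamma(\gamma^2-1)\xi+\gamma^2(6-\gamma^2)\right]}{(1+\xi^2)(\xi+\gamma)^4}.$$
The quadratic in brackets is approximately $\xi^2-9.22\,\xi+8.72$ and has two positive roots. So $q''$ has the sign pattern $+,-,+$.

Since $q'$ vanishes at both ends, it is first positive and then negative. Hence $q$ starts positive and changes sign at most once. The function $A$ therefore increases from $0$ and afterwards can only decrease towards its positive limit. Thus $A\ge0$, and (B.1) follows.
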